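\documentclass[envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ZVASS}{$\Z$-VASS}
\newcommand{\ZVASSr}{$\Z$-VASS$_{\mathrm{R}}$}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNEXP}{\textsf{coNEXP}}

\begin{document}

\title{Integer Vector Addition Systems with Lazy Resets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Haase and Halfon proved that the reachability relation of an integer vector
addition system with states and resets has an existential Presburger
definition computable in logarithmic space, so that reachability and
coverability are \NP-complete. We give a short proof by a direct reduction to
systems without resets. A reset may be skipped at the price of a debt, which
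only a later reset of the same counter can cancel. Runs that end without debt
compute the right values, and in dimension $d$ they need at most $d$ resetting
steps. The formula is therefore the $(2d+1)$-fold composition of a single
relation, and its size bound improves on the original one by a factor of $d$.
\end{abstract}

\section{Introduction}

A vector addition system with states (VASS) is a finite automaton whose
transitions add integers to counters that must stay non-negative. Reachability
asks for a run to a given configuration, coverability for a run to a
configuration with at least the given counter values, and inclusion compares
the counter values that two systems can produce. If transitions may also reset
counters to zero, reachability is undecidable~\cite{DFS98} and coverability is
Ackermann-hard~\cite{Sch10}.

The situation is very different when counters may become negative. We write
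\ZVASS{} for this model, and \ZVASSr{} for its extension with resets. The main
result of Haase and Halfon~\cite{HH14} is that from a \ZVASSr{} one can
compute, in logarithmic space, an existential Presburger formula for its
reachability relation. Hence reachability and coverability are \NP-complete,
with the dimension part of the input and numbers written in binary. Without
resets this is a consequence of Euler's theorem, since the effect of a path
depends only on how often each transition occurs. The difficulty with resets
is that the order of the transitions matters.

\subsubsection*{Our contribution.}
We reprove this result in full (Theorem~\ref{thm:main}) without encoding that
order. Every counter receives a companion, its \emph{debt}. A \emph{lazy} step
skips its resets and increments the corresponding debts. An \emph{exact} step
performs its resets and clears those debts. Lazy steps form an ordinary
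\ZVASS{}, and between debt-free configurations we show that
\[
  \text{reachability}
  \;=\;\bigl(\text{lazy run}\;\cup\;\text{exact step}\bigr)^{2d+1}.
\]
This identity (Lemma~\ref{lem:lazy}) is the entire treatment of resets, and it
is checked one counter at a time. The theorem follows because existential
formulas are closed under union and composition. We need no normal form, no
permutation or guess of the order of resets, and no expression for the effect
of a run with resets.

The formula has size $O(d\,|\cA|)$, where the construction of~\cite{HH14} has
a factor $d^2$. For completeness, we also deduce the theorem of~\cite{HH14} on
generalized Parikh images and the \coNEXP-completeness of inclusion. Neither
is used in the main proof.

\subsubsection*{Related Work.}
Like the earlier proofs, ours rests on the observation from~\cite{HH14} that a
counter forgets everything before its last reset. Haase and Halfon record the
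order of the last resets in a permutation. They define the resulting
generalized Parikh images in Presburger arithmetic, prove by induction an
expression for the final counter values, and then linearize that expression.
Chistikov, Haase and Halfon~\cite{CHH18} extend this method to commutative
grammars. Pimpalkhare and Kincaid~\cite{PK24} treat context-free control by
cutting a word into $2d+1$ phases that isolate the last resets. We cut at the
same places. Their formula, however, has to locate the last reset of each
counter and sum over the later phases, whereas ours repeats one relation.

The shortest earlier proof of the \NP{} bound known to us is due to Blondin,
Haase, Mazowiecki and Raskin~\cite[Thms.~3.1 and~5.3]{BHMR21}; it also
underlies recent work of Kucharek and Hofman~\cite{KH26}. It expands the
effect of a run as a sum of matrix products, and evaluates this sum backwards
in the product of the system with its matrix monoid. That monoid can have
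$2^d$ elements, so the algorithm guesses the part visited by the run. As it
stands, this gives membership in \NP{} but no formula of polynomial size. Our
reduction is deterministic and leaves the control graph unchanged.

The formula for the reset-free case is due to Seidl, Schwentick, Muscholl and
Habermehl~\cite{SSMH04}, and we include a proof. Auxiliary counters whose
final values certify that a simulation was faithful are familiar from lower
bounds for VASS, see \emph{e.g.}~\cite{Sch10,CO22}. What we contribute is the
use of such counters in Lemma~\ref{lem:lazy}.

\section{Preliminaries}

This section fixes the model and states the classical facts that we use.

\subsubsection*{General Notation.}
Let $[d]=\{1,\dots,d\}$. For $R\subseteq[d]$, the characteristic vector of $R$
is $\vec{1}_R$, and $\vec{v}_{|R}$ is $\vec{v}$ with the components in $R$ set
to zero. The $i$-th unit vector is $\vec{e}_i$, and vectors are compared
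component-wise. The \emph{Parikh image} of a word over $\Sigma$ is the vector
in $\N^\Sigma$ that counts its letters.

\subsubsection*{Presburger Arithmetic.}
Presburger formulas are first-order formulas built from linear inequalities
with integer coefficients. Variables may range over $\N$ or $\Z$, since an
integer is a difference of two natural numbers. Binary coefficients can be
removed by repeated doubling with existentially quantified variables. For a
linear equation $\varphi$ and a term $t$, we write $[\varphi]\cdot t$ for a
fresh existential variable $h$ subject to
$(\varphi\wedge h=t)\vee(\neg\varphi\wedge h=0)$, and $[\varphi]$ for
$[\varphi]\cdot 1$.

Truth of existential sentences is decidable in \NP~\cite{BT76}. In
Section~\ref{sec:inclusion} only, we also use that truth of
$\forall^*\exists^*$-sentences is \coNEXP-complete, with hardness already for
unary coefficients~\cite{Gra89,Haa14}.

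\subsubsection*{Integer Vector Addition Systems.}
A \ZVASSr{} $\cA=(Q,\Sigma,d,\Delta,\tau)$ has states $Q=\{1,\dots,|Q|\}$, a
finite alphabet $\Sigma$, a dimension $d\ge1$ and transitions
$\Delta\subseteq Q\times\Sigma\times Q$. Each letter $a$ acts on $\Z^d$ by
\[
  \tau(a)(\vec{v})=\vec{v}_{|R_a}+\vec{b}_a,
  \qquad\text{where } R_a\subseteq[d] \text{ and } \vec{b}_a\in\Z^d.
\]
The letter $a$ \emph{resets} the counters in $R_a$, and is \emph{resetting} if
$R_a\neq\emptyset$. A \ZVASS{} is a \ZVASSr{} without resetting letters. A
transition $(p,a,q)$ gives a \emph{step}
$p(\vec{v})\to_\cA q(\tau(a)(\vec{v}))$ for every $\vec{v}\in\Z^d$. Steps are
never blocked, so every path of transitions yields a run from every initial
vector.

\emph{Reachability} asks whether $p(\vec{v})\to_\cA^* q(\vec{w})$, and
\emph{coverability} whether $p(\vec{v})\to_\cA^* q(\vec{w}')$ for some
$\vec{w}'\ge\vec{w}$. \emph{Inclusion} asks whether
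$\mathit{reach}(\cA,p(\vec{v}))\subseteq\mathit{reach}(\cB,p'(\vec{v}'))$,
where
\[
  \mathit{reach}(\cA,p(\vec{v}))
  =\{\vec{w} : p(\vec{v})\to_\cA^* q(\vec{w})\text{ for some }q\in Q\}.
\]
The size $|\cA|$ is $|Q|+|\Sigma|+|\Delta|+d+\sum_a|R_a|$ plus the total binary
length of the non-zero entries of the $\vec{b}_a$. In size and time bounds,
variables and indices have unit cost.

\subsubsection*{The Known Lower Bound.}
Reachability and coverability are \NP-hard already with one state, no resets
and entries in $\{-1,0,1\}$. Indeed, it is \NP-hard to decide whether some
subfamily of given sets $S_1,\dots,S_n\subseteq[d]$ partitions
$[d]$~\cite{Kar72}. Take one loop adding $(\vec{1}_{S_j},-\vec{1}_{S_j})$ for
each $j$. Starting from $\vec{0}$, the vector $(\vec{1}_{[d]},-\vec{1}_{[d]})$
is coverable iff it is reachable, and it is reachable iff such a subfamily
exists.

\section{Reachability in \ZVASSr{} via Lazy Resets}

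Skipping a reset does no harm if the same counter is properly reset later on.
The following definition lets the counters themselves check this condition.

\begin{definition}
Let $\cA$ be a \ZVASSr{} of dimension $d$. Its \emph{lazy system} $\cL$ and
its \emph{exact system} $\cE$ have the states and transitions of $\cA$ and
dimension $2d$. A letter $a$ acts by
\begin{align*}
  (\vec{v},\vec{u}) &\mapsto (\vec{v}+\vec{b}_a,\ \vec{u}+\vec{1}_{R_a})
    &&\text{in }\cL,\\
  (\vec{v},\vec{u}) &\mapsto (\vec{v}_{|R_a}+\vec{b}_a,\ \vec{u}_{|R_a})
    &&\text{in }\cE.
\end{align*}
We call $\vec{u}(i)$ the \emph{debt} of counter $i$. We write
$c\Rightarrow c'$ if $c\to_\cL^* c'$ or $c\to_\cE c'$.
\end{definition}

Note that $\cL$ has no resets and that $\Rightarrow$ is reflexive. For an
example, let $d=1$, let $a$ add one and let $r$ reset, so that $araara$ leads
from $0$ to $1$. If only the second $r$ is exact, we get
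\[
  (0,0)\xrightarrow{araa}_\cL(3,1)\xrightarrow{r}_\cE(0,0)
  \xrightarrow{a}_\cL(1,0).
\]
If only the first $r$ is exact, we end in $(3,1)$: the value is wrong, and the
debt shows it.

Let $k$ be the minimum of $d$ and the number of resetting letters of $\cA$.

\begin{lemma}\label{lem:lazy}
$p(\vec{v})\to_\cA^* q(\vec{w})$ if, and only if,
$p(\vec{v},\vec{0})\Rightarrow^{2k+1}q(\vec{w},\vec{0})$.
\end{lemma}

\begin{proof}
Take a path from $p$ to $q$, declare each of its steps lazy or exact, and
execute it accordingly from $(\vec{v},\vec{0})$. For every counter $i$:
\begin{quote}
$(*)$ The final debt of $i$ is zero iff the path never resets $i$ or its last
reset of $i$ is exact. In that case, $i$ ends with the same value as in the
run of $\cA$ from $\vec{v}$ along this path.
\end{quote}
Indeed, a letter $a$ that does not reset $i$ adds $\vec{b}_a(i)$ to it, as in
$\cA$, and leaves its debt unchanged. An exact reset sets the counter to
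$\vec{b}_a(i)$, as in $\cA$, and its debt to zero. A lazy reset leaves a
positive debt, since debts are never negative.

If $p(\vec{v},\vec{0})\Rightarrow^{2k+1}q(\vec{w},\vec{0})$, we have such an
execution with all final debts zero, so $p(\vec{v})\to_\cA^* q(\vec{w})$
by~$(*)$.

Conversely, given a run of $\cA$ from $p(\vec{v})$ to $q(\vec{w})$, declare a
step exact iff it is the last reset of some counter. By~$(*)$, the execution
ends in $q(\vec{w},\vec{0})$. There is at most one exact step per counter and
at most one per resetting letter. So the execution consists of at most $k$
exact steps and at most $k+1$ lazy runs, and reflexivity of $\Rightarrow$
gives the claim.\qed
\end{proof}

It remains to define $\Rightarrow$ by a formula. This involves only runs
without resets and single steps, for which the standard flow
argument~\cite{SSMH04} suffices.

\begin{lemma}\label{lem:flow}
The relation $\to_\cB^*$ of a \ZVASS{} $\cB$, and the relation $\to_\cB$ of a
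\ZVASSr{} $\cB$, are defined by existential formulas $\mathit{run}_\cB$ and
$\mathit{step}_\cB$ of size $O(|\cB|)$.
\end{lemma}

\begin{proof}
Take variables $x_t$ for $t\in\Delta$ and $z_s$ for $s\in Q$, ranging over
$\N$. Let $\mathrm{in}(s)$ and $\mathrm{out}(s)$ be the sums of the $x_t$ over
the transitions entering and leaving $s$. We claim that some path from $p$ to
$q$ uses each $t$ exactly $x_t$ times iff there is $\vec{z}$ such that, for all
$s\in Q$,
\begin{gather}
  \mathrm{in}(s)+[p=s]=\mathrm{out}(s)+[q=s],\label{eq:balance}\\
  p=s\ \vee\ \mathrm{in}(s)=0\ \vee
  \bigvee_{t=(s',a,s)\in\Delta}(x_t>0\wedge z_{s'}<z_s).\label{eq:connect}
\end{gather}
Given a path, let $z_s$ be the time of its first visit to $s$, or $0$ if there
is none. Conversely, consider the multigraph with $x_t$ copies of each $t$.
By~\eqref{eq:connect}, a state $s\ne p$ with $\mathrm{in}(s)>0$ has a
predecessor $s'$ with $z_{s'}<z_s$. By~\eqref{eq:balance}, $s'=p$ or
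$\mathrm{in}(s')>0$. This descent must end in $p$, so all edges lie in the
connected component of $p$. Euler's theorem says that a directed multigraph
with this property and the degree condition~\eqref{eq:balance} has a path from
$p$ to $q$ using every edge exactly once. This proves the claim.

Let $\psi(p,\vec{y},q)$ state that $p,q\in Q$ and that some $\vec{x},\vec{z}$
satisfy~\eqref{eq:balance}, \eqref{eq:connect} and
$y_a=\sum_{t=(s,a,s')\in\Delta}x_t$ for all $a\in\Sigma$. With free variables
$p,\vec{v},q,\vec{w}$, put
\begin{align*}
  \mathit{run}_\cB &= \exists\vec{y}.\ \psi(p,\vec{y},q)\wedge
    \vec{w}=\vec{v}+\textstyle\sum_a y_a\vec{b}_a,\\
  \mathit{step}_\cB &= \exists\vec{y}.\ \psi(p,\vec{y},q)\wedge
    \textstyle\sum_a y_a=1\wedge{}\\
  &\qquad\textstyle\bigwedge_i\ \vec{w}(i)=
    \bigl[\sum_{a:\,i\in R_a}y_a=0\bigr]\cdot\vec{v}(i)
    +\sum_a y_a\vec{b}_a(i),
\end{align*}
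omitting summands with coefficient zero. Each item in the description of $\cB$
contributes a bounded number of times to these formulas.\qed
\end{proof}

\begin{theorem}\label{thm:main}
Given a \ZVASSr{} $\cA$, one can compute in logarithmic space an existential
Presburger formula $\Phi_\cA(p,\vec{v},q,\vec{w})$ of size $O((k+1)|\cA|)$
that holds iff $p(\vec{v})\to_\cA^* q(\vec{w})$. Reachability and coverability
for \ZVASSr{} are \NP-complete.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:lazy} and~\ref{lem:flow}, we can take
\[
  \Phi_\cA=\exists c_1,\dots,c_{2k}.\ \bigwedge_{j=0}^{2k}
  \bigl(\mathit{run}_\cL(c_j,c_{j+1})\vee\mathit{step}_\cE(c_j,c_{j+1})\bigr),
\]
where $c_0=(p,\vec{v},\vec{0})$, $c_{2k+1}=(q,\vec{w},\vec{0})$, and the other
$c_j$ are tuples of $2d+1$ variables. The size bound holds since $\cL$ and
$\cE$ have size $O(|\cA|)$. The formula is written by a fixed number of nested
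loops that copy numbers from the input, so logarithmic space suffices. With
adjacency lists, it can also be written in time $O((k+1)|\cA|)$.

An instance of reachability is now the existential sentence
$\Phi_\cA(p,\vec{v},q,\vec{w})$, and an instance of coverability is
$\exists\vec{w}'.\ \vec{w}'\ge\vec{w}\wedge\Phi_\cA(p,\vec{v},q,\vec{w}')$.
Both problems are thus in \NP, and hardness was shown above.\qed
\end{proof}

This completes the main proof. As Presburger-definable sets are
semi-linear~\cite{GS66}, so are the reachability relation and the reachability
sets of a \ZVASSr{}.

\subsubsection*{Generalized Parikh Images.}
The formula of~\cite{HH14} has further free variables, which describe the
auxiliary object used in that proof. They can be recovered from
Theorem~\ref{thm:main}.

Let $\Sigma=\Gamma\uplus\{r_1,\dots,r_m\}$ with $m\ge1$, and suppose that
exactly $h$ of the letters $r_j$ are absent from $\gamma\in\Sigma^*$. Let the
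permutation $\sigma$ of $[m]$ list the absent letters first, in any order, and
then the others in the order of their last occurrences. Cutting at these
occurrences gives
$\gamma=\gamma_h r_{\sigma(h+1)}\gamma_{h+1}\cdots r_{\sigma(m)}\gamma_m$. Let
$\vec{\alpha}_i\in\N^\Gamma$ be $\vec{0}$ for $i<h$, and the Parikh image of
$\gamma_i$ restricted to $\Gamma$ for $i\ge h$. Then
$(\vec{\alpha}_0,\dots,\vec{\alpha}_m,\sigma)$ is a \emph{generalized Parikh
image} of $\gamma$.

\begin{corollary}
Let $\cA$ be a \ZVASSr{} over $\Sigma$ in which no letter of $\Gamma$ is
resetting. The relation ``some word with generalized Parikh image
$(\vec{\alpha},\sigma)$ leads from $p(\vec{v})$ to $q(\vec{w})$'' has an
existential definition computable in logarithmic space, and also in time
$O(m^2|\cA|)$. The same holds for the set of generalized Parikh images of the
words accepted by a finite automaton.
\end{corollary}

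\begin{proof}
Add blocks $\vec{f}_0,\dots,\vec{f}_m$ of $|\Sigma|$ counters each, initially
zero. Every letter increments its own counter in every block, except that
$r_j$ resets the block $\vec{f}_j$ instead. After reading $\gamma$, the block
$\vec{f}_0$ holds the Parikh image of $\gamma$, and for $j\ge1$ the block
$\vec{f}_j$ holds that of the longest suffix without $r_j$. The new system has
size $O(m|\cA|)$ and $m$ resetting letters, so Theorem~\ref{thm:main} defines
its reachability relation in size $O(m^2|\cA|)$.

The admissible $\sigma$ are exactly those that sort these suffixes by
non-increasing length. We therefore add the conditions
\[
  \bigwedge_{i<j}\sigma(i)\neq\sigma(j),\qquad
  \bigwedge_{i\in[m]}\bigvee_{j\in[m]}
    (\sigma(i)=j\wedge\vec{g}_i=\vec{f}_j),\qquad
  \vec{g}_1\ge\dots\ge\vec{g}_m .
\]
With $\vec{g}_0=\vec{f}_0$ and $\vec{g}_{m+1}=\vec{0}$, we also require that
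$\vec{\alpha}_i$ is the restriction of $\vec{g}_i-\vec{g}_{i+1}$ to $\Gamma$
for $0\le i\le m$, and we quantify the $\vec{f}_j$ and $\vec{g}_i$
existentially. This adds $O(m^2|\Sigma|)$ symbols. For a finite automaton, use
one idle counter and require $p$ to be initial and $q$ to be final.\qed
\end{proof}

\section{Inclusion for \ZVASS{} and \ZVASSr{}}\label{sec:inclusion}

Since Theorem~\ref{thm:main} provides a formula, it also gives the upper bound
for inclusion. Both halves of the following argument are those of~\cite{HH14},
with the hardness reduction written as an induction.

\begin{corollary}
Inclusion for \ZVASS{} and for \ZVASSr{} is \coNEXP-complete, with numbers in
unary or in binary.
\end{corollary}

\begin{proof}
Inclusion is expressed by
$\forall q,\vec{w}.\,(\Phi_\cA(p,\vec{v},q,\vec{w})\rightarrow
\exists q'.\,\Phi_\cB(p',\vec{v}',q',\vec{w}))$, which has a
$\forall^*\exists^*$ prenex form. This gives the upper bound.

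For hardness, take a sentence $\forall\vec{x}\,\exists\vec{y}.\,\varphi$ over
$\N$ with unary coefficients. After removing negations, $\varphi$ is built by
$\wedge$ and $\vee$ from $\ell$ occurrences of atoms, the $i$-th of the form
$(A\vec{x}+\vec{z}-B\vec{y})(i)\ge0$ for integer matrices $A,B$ and an integer
vector $\vec{z}$. For a subformula $\chi$, let $S_\chi$ be the set of
$\vec{u}\in\Z^\ell$ that vanish outside the atoms of $\chi$ and make $\chi$
true when atom $i$ is read as $\vec{u}(i)\ge0$.

We build a \ZVASS{} $G_\chi$ whose paths from entry to exit have exactly the
effects in $S_\chi$, connecting parts by transitions of effect $\vec{0}$. For
atom $i$, take one state with a loop $\vec{e}_i$. For $\chi\wedge\chi'$, put
$G_\chi$ and $G_{\chi'}$ in series. For $\chi\vee\chi'$, put two branches
between a fresh entry and a fresh exit. One is $G_\chi$ followed by a state
with loops $\pm\vec{e}_i$ for the atoms $i$ of $\chi'$, and the other is
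symmetric.

Let $\cB$ consist of a state $p'$ with the columns of $B$ as loops, followed
by $G_\varphi$. Every state has a path of effect $\vec{0}$ to the exit, so
\[
  \mathit{reach}(\cB,p'(\vec{0}))
  =\{B\vec{y}+\vec{u}:\vec{y}\ge\vec{0},\ \vec{u}\in S_\varphi\}.
\]
Let $\cA$ have one state $p$ with the columns of $A$ as loops, so that
$\mathit{reach}(\cA,p(\vec{z}))=\{A\vec{x}+\vec{z}:\vec{x}\ge\vec{0}\}$. This
set is included in the previous one iff the sentence is true. Both systems are
computable in logarithmic space.\qed
\end{proof}

Inclusion between two one-state systems without resets is a separate question
that does not involve Theorem~\ref{thm:main}. It was shown to be
$\Pi_2^{\mathsf{P}}$-complete in~\cite{CHH18}, and we do not revisit it.

\section{Concluding Remarks}

With one debt per counter, arbitrarily many resets reduce to at most $d$ exact
steps, and the rest of the run takes place in a \ZVASS{}. The argument uses
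only that steps are never blocked, that counters evolve independently, and
that a reset overwrites the old value. Transfers between counters destroy
independence, and with them reachability is
\textsf{PSPACE}-complete~\cite{BHMR21}. We do not know whether the
reachability relation of a \ZVASSr{} always has an existential definition of
size $O(|\cA|)$.

\end{document}
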